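\documentclass[letterpaper,10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the Minimum Secure Key Rate for Quantum-Secured Optical Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Required Secure Key Rate (RSKR) of an optical link protected by Quantum Key Distribution (QKD) has been defined as $\sum_k L_kR_k$, where $L_k$ and $R_k$ are the key length and refresh rate of data channel $k$. This article determines the minimum rate when channel keys may be derived with a hash function, modeled as a random oracle. Each key must retain its full strength when all other channel keys, and all key material drawn before its refresh period, are exposed. We give a schedule with an explicit rate $r^*$ that resists classical and quantum attackers. We then prove that every non-interactive key schedule needs the rate $r^*$, up to a logarithmic correction to the key lengths. For refresh periods that divide one another, $r^*$ is the area of the \emph{union} of the rectangles $[0,L_k]\times[0,R_k]$, whereas the earlier formula is the sum of their areas. In general $r^*$ is at most $1/\ln 2$ times the area of the union, and this factor is sharp.
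\end{abstract}

\section{Introduction}

Quantum Key Distribution (QKD) supplies two sites with shared secret bits. Its Secure Key Rate (SKR) is far below the throughput of an optical link, so these bits normally serve as periodically refreshed keys for a cipher such as AES \cite{Alleaume}. The achievable SKR also falls with distance \cite{Pirandola}. An operator therefore needs to know how little key a link can be run on.

Toudeh-Fallah, Keys and Atkinson \cite{Source} defined the Required Secure Key Rate (RSKR) of a link with $N$ data channels as
\begin{equation}\label{eq:old}
 RSKR_L=\sum_{k=1}^{N}L_kR_k,
\end{equation}
with $L_k$ the key length and $R_k$ the key refresh rate of channel $k$. They presented this as the minimum SKR for the link and proposed channel aggregation to lower it. Equation \ref{eq:old} is the cost of independent uniform keys. It is well known, however, that many cipher keys can be derived from one secret \cite{Abdalla,NIST}, and this option has been considered for QKD key management \cite{Tysowski}. One can thus spend a single QKD key per class of identical channels, or a single master key of the greatest length at the greatest refresh rate. To our knowledge, no optimal rate has been established for such methods.

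This article establishes that rate to leading order in the key lengths. It can be smaller than all three of the above rates by an unbounded factor. The main contribution is the lower bound, which holds however a schedule stores, mixes or reuses its QKD bits.

The closest work on the security side concerns random number generators that recover from compromise \cite{Barak,Dodis,Coretti}. There, fresh bits that are used in small portions can be found by search, one portion at a time \cite{Kelsey}. The same effect drives our bound. Those studies treat one security level and a source of unknown entropy, and the optimality results of \cite{Dodis} concern the rule that distributes inputs among pools. Here the source is perfect and several levels coexist. Our proof uses the heavy-query learner of Impagliazzo and Rudich \cite{IR} and of Barak and Mahmoody \cite{BM}. The scheduling problem that emerges is replenishment with fixed turnover times on a half-line. For that problem Bosman et al.\ \cite{Bosman} gave a dynamic program, the area bound and a rounding within a factor of two. We claim no novelty for these tools. What is new is the proof that this scheduling problem governs the key consumption of every secure schedule.

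\section{Quantum-Secured Optical Channels with Derived Keys}

At each site, the QKD system fills a trusted key store with the same uniformly random secret bits. A derivation unit draws from the store and delivers keys to the channel encryptors. Time is divided into slots $t=1,2,\dots$, each refresh period $T_k=1/R_k$ is a whole number of slots, and rates are measured per slot. The units and the attacker can call a hash function $H$, modeled as a uniformly random function with outputs of $h\ge\max_kL_k$ bits.

A \emph{key schedule} fixes in advance integers $b_t\ge0$ and the slots in which each channel is refreshed. All channels receive a key in slot 1. In slot $t$ the unit draws a string $X_t$ of $b_t$ new bits, makes at most $m\ge1$ calls to $H$, and issues an $L_k$-bit key for each channel $k$ that is due. Its calls and keys may be arbitrary deterministic functions of everything it has seen, so the two sites agree without communicating. The key \emph{in service} on a channel is the one most recently issued. The rate of the schedule is $\liminf_{n\to\infty}(b_1+\dots+b_n)/n$.

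A refresh limits the damage caused by an exposure, and we take this as the requirement. Let the \emph{record} $Z_s$ consist of $X_1,\dots,X_s$ and all calls made up to slot $s$, with their answers. Choose a channel $k$ and slots $s\ge0$ and $t\ge s+T_k$. The attacker receives $Z_s$ and all keys issued up to any finite horizon, except the key in service on channel $k$ in slot $t$. It also receives a challenge, which is either that key or an independent uniform string. Its \emph{advantage} is the absolute difference between its probabilities of outputting 1 in the two cases. The schedule is \emph{$C$-secure}, for a constant $C\ge1$, if for all such choices and all $q\ge1$ every classical attacker with at most $q$ calls to $H$ satisfies
\begin{equation}\label{eq:sec}
 \text{advantage}\le C\,q\,2^{-L_k}.
\end{equation}
This is the order of the success probability of exhaustive key search, which is already available against any cipher with $L_k$-bit keys.

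The method behind equation \ref{eq:old} meets this requirement. The slot length is not a restriction. A schedule on a finer grid yields one on the coarser grid, with the same rate and security, by merging slots and keeping only the last key of each channel. In that case $m$ counts the calls in a merged slot.

\section{Defining the Minimum Secure Key Rate}

Let $RSKR_{\min}$ be the infimum of the rates of $C$-secure schedules, for given $C$ and $m\ge N$. To evaluate it, we first define a cost for $u$ consecutive slots:
\begin{equation}\label{eq:c}
 c(0)=0,\qquad c(u)=\Lambda(u)+\min_{\substack{i+j=u-1\\ i,j\ge0}}\bigl(c(i)+c(j)\bigr)
\end{equation}
where:\newline
$\Lambda(u)$: the largest $L_k$ among channels with $T_k\le u$, or $0$ if there is none.

\medskip\noindent The corresponding rate for the link is
\begin{equation}\label{eq:r}
 r^*=\min_{1\le P\le T}\frac{L+c(P-1)}{P}
\end{equation}
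where:\newline
$L$: the largest key length on the link\newline
$T$: the shortest refresh period among channels with key length $L$.

\medskip\noindent Write $\ell$ for the smallest key length. Let $c_\delta$ be defined by equation \ref{eq:c} with $\Lambda(u)$ replaced by $\max\{\Lambda(u)-\delta,0\}$, and put
\begin{equation}\label{eq:delta}
 \delta_w=13+\bigl\lceil\log_2(Cm^2w^{12})\bigr\rceil .
\end{equation}

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] There is a $1$-secure schedule of rate $r^*$ with at most $N$ calls per slot. A quantum attacker making $q$ calls in superposition has advantage at most $16q^22^{-L_k}$ against it.
\item[(b)] Every $C$-secure schedule with at most $m$ calls per slot draws at least $c_{\delta_w}(w)$ bits in any $w$ consecutive slots.
\item[(c)] Consequently,
\begin{equation}\label{eq:main}
 \Bigl(1-\frac{\delta_{T\ell}+1}{\ell}\Bigr)\,r^*\ \le\ RSKR_{\min}\ \le\ r^* .
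\end{equation}
\end{enumerate}
\end{theorem}

The relative gap in equation \ref{eq:main} is $O(\log(CmT\ell)/\ell)$. It vanishes as the key lengths grow, provided that $\log(CmT)=o(\ell)$. The lower bound uses only classical attacks, so it also applies when the quantum bound is demanded in addition.

\section{Attaining the Rate}

Call a finite or infinite sequence of nonnegative integers \emph{covering} if every block of $u$ consecutive entries contains an entry of at least $\Lambda(u)$, for every $u\ge1$.

\begin{lemma}\label{lem:cover}
The least sum of a covering sequence of length $u$ is $c(u)$. Moreover, for all $w\ge0$,
\begin{equation}\label{eq:linear}
 c(w)+L\ge(w+1)\,r^* .
\end{equation}
The least rate of an infinite covering sequence is $r^*$. It is attained by a periodic sequence whose first entry is $L$ and whose entries are at most $L$.
\end{lemma}

\begin{proof}
A covering sequence of length $u$ has an entry of at least $\Lambda(u)$, and the parts on either side of it are covering. Conversely, since $\Lambda$ is nondecreasing, joining covering sequences of lengths $i$ and $u-1-i$ by an entry $\Lambda(u)$ gives a covering sequence. This proves the first claim by induction.

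For $w<T$, inequality \ref{eq:linear} follows from equation \ref{eq:r}. For $w\ge T$ we have $\Lambda(w)=L$, so $c(w)+L=(c(i)+L)+(c(j)+L)$ for some $i+j=w-1$, and induction applies. Hence every infinite covering sequence has rate at least $r^*$. For a minimizing $P$, repeat the block consisting of $L$ followed by an optimal covering sequence of length $P-1$. The result is covering and has rate $r^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $(b_t)$ be this periodic sequence. In slot $t$, refresh every channel with $L_k\le b_t$, using as its key the first $L_k$ bits of $H(t,k,X_t)$. The triples are encoded injectively.

Since the sequence is covering, the challenged key was issued in a slot $\tau\ge t-T_k+1>s$. Put $M=2^{b_\tau}\ge2^{L_k}$. We may give the attacker every $X_{t'}$ with $t'\ne\tau$. Take a random function $H_0$ and independent uniform $h$-bit strings $U_j$, one for each channel $j$ refreshed in slot $\tau$. For $S\subseteq\{0,1\}^{b_\tau}$, let $H_S(\tau,j,x)=U_j$ for $x\in S$ and these $j$, and let $H_S=H_0$ elsewhere. Use prefixes of the $U_j$ as the keys of slot $\tau$. The actual experiment is the case $S=\{X_\tau\}$. When $S=\emptyset$, the real and the uniform challenge give identically distributed views.

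A classical attacker behaves identically for $S=\{X_\tau\}$ and $S=\emptyset$ until it submits an input $(\tau,j,X_\tau)$. When $S=\emptyset$ its view is independent of $X_\tau$, so this has probability at most $q/M$. The probability of outputting 1 without such a call is the same for both challenges. The advantage is therefore at most $q/M$.

For a quantum attacker we use the polynomial method \cite{Beals}. Fix the type of challenge. The matrix entries of a call to $H_S$ are affine in the indicator bits of $S$, so the acceptance probability is a polynomial of degree at most $d=2q$ in those bits. Its average over all $S$ of size $i$ is a polynomial $a(i)$ of degree at most $d$, with values in $[0,1]$ for $i=0,\dots,M$. Let $D$ be the maximum of $|a'|$ on $[0,M]$. On this interval $a$ lies between $-D/2$ and $1+D/2$, so Markov's inequality for polynomials gives $D\le d^2(1+D)/M$. If $d^2\le M/2$, then $|a(1)-a(0)|\le D\le 8q^2/M$. Otherwise $8q^2/M>1$ and the same bound on $|a(1)-a(0)|$ is trivial. Applying it to both challenges gives an advantage of at most $16q^2/M$.
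\end{proof}

A QKD system running at the constant rate $r^*$ sustains this schedule if the store initially holds one period's consumption.

\section{Establishing the Lower Bound}

A secure schedule need not draw a covering sequence, because it can accumulate bits and use them later. We therefore work with the probabilities of the issued keys.

Fix a $C$-secure schedule and a window of $w$ slots. Put $\eta=1/(6w^2)$, $\delta=\delta_w$ and $f(u)=2^{-c_\delta(u)}$. Since $2^{13}>4\cdot6^4$,
\begin{equation}\label{eq:slack}
 2^\delta\ge4Cm^2w^4/\eta^4 .
\end{equation}
For an interval of slots $I=(s,t]$, let $K_I$ be the tuple of keys issued in $I$. Let $p_I$ be the fraction of all strings $(X_{s+1},\dots,X_t)$ that, with the actual $Z_s$ and $H$, produce the actual $K_I$. The actual string is one of these, so always
\begin{equation}\label{eq:count}
 p_I\ge2^{-(b_{s+1}+\dots+b_t)} .
\end{equation}
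Call $I$ \emph{good} if $p_I\le f(|I|)$. Empty intervals have $p_I=1$ and are good.

\begin{lemma}\label{lem:step}
For every nonempty interval $I$ in the window, the probability that $I$ is not good while all its proper subintervals are good is at most $5\eta$.
\end{lemma}

\begin{proof}
Let $I=(s,t]$, $u=t-s$ and $\lambda=\Lambda(u)$. If $\lambda\le\delta$, then $f(u)=1$ and $I$ is always good. Assume $\lambda>\delta$, and choose a channel with $T_k\le u$ and $L_k=\lambda$. Let $K^*$ be its key in service in slot $t$, issued in slot $\tau^*$. Then $\tau^*>s$. Otherwise $Z_s$ would determine $K^*$, giving advantage $1-2^{-\lambda}>C2^{-\lambda}$ without any call. Put
\[
 \theta=\frac{2Cum}{\eta^22^\lambda}<1,\qquad \gamma=\frac u\eta .
\]

\emph{Step 1: the learner.} A \emph{list} is a finite set of input--output pairs, and $H\supseteq\beta$ means that $H$ agrees with the list $\beta$. Let $Q_\tau$ be the set of inputs that the schedule submits to $H$ in slot $\tau$. The learner receives $Z_s=z$ and starts with the list $\beta_s$ of calls contained in $z$. It runs rounds $\tau=s+1,\dots,\tau^*$. In round $\tau$ it holds the keys $\kappa$ issued in $(s,\tau-1]$. As long as some input $y$ outside its current list $\beta$ satisfies
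\begin{equation}\label{eq:heavy}
 \Pr\bigl[\,y\in Q_\tau \bigm| Z_s=z,\ K_{(s,\tau-1]}=\kappa,\ H\supseteq\beta\,\bigr]>\theta,
\end{equation}
it calls $H$ on the first such $y$ and adds the pair to $\beta$. If the conditioning event has probability zero, it makes no call. The learner is thus defined for arbitrary $\kappa$ and $H$. It terminates because only finitely many inputs can belong to $Q_\tau$. Let $\beta_\tau$ be its list at the end of round $\tau$, and let $V_\tau=(z,\kappa,\beta_\tau)$.

The learner is deterministic, so the conditioning event in \ref{eq:heavy} is exactly the event that it has reached its current state. Each call of round $\tau$ therefore lies in $Q_\tau$ with conditional probability above $\theta$. At most $m$ of these calls can lie in $Q_\tau$. Hence the expected number of calls over all rounds is at most $um/\theta$.

\medskip
\emph{Step 2: two likely events.} Let $\alpha$ be the value of $\Pr[K^*=x\mid V_{\tau^*}]$ at the actual key $x=K^*$. Consider the attacker that runs the learner and outputs 0 if more than $q=\lceil um/(\theta\eta)\rceil$ calls are needed. Otherwise it outputs 1 exactly when its challenge $x$ satisfies $\Pr[K^*=x\mid V_{\tau^*}]>\theta$. It uses only $Z_s$, the challenge and keys issued before slot $\tau^*$.

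By Markov's inequality, it accepts the real key with probability at least $\Pr[\alpha>\theta]-\eta$. It accepts at most $1/\theta$ strings, so it accepts a uniform challenge with probability at most $2^{-\lambda}/\theta\le\eta$. Since $q\le2um/(\theta\eta)$, requirement \ref{eq:sec} bounds its advantage by $\eta$. Therefore
\begin{equation}\label{eq:alpha}
 \Pr[\alpha>\theta]\le3\eta .
\end{equation}

Next, for a possible value $v=(z,\kappa,\beta)$ of $V_\tau$, define
\[
 W(v)=\Pr\bigl[K_{(s,\tau-1]}=\kappa\bigm| Z_s=z,\ H\supseteq\beta\bigr],\qquad W_\tau=W(V_\tau).
\]
By Bayes' rule, the law of $H$ given $V_\tau=v$ has density $p_{(s,\tau-1]}/W(v)$ with respect to the uniform law on extensions of $\beta$. Here $p_{(s,\tau-1]}$ is viewed as a function of $H$ for the fixed $z$ and $\kappa$. It follows that $\mathbb E[W_\tau/p_{(s,\tau-1]}]\le1$. By Markov's inequality and a union bound, except with probability $u/\gamma=\eta$,
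\begin{equation}\label{eq:W}
 W_\tau\le\gamma\,p_{(s,\tau-1]}\qquad\text{for all }s<\tau\le\tau^* .
\end{equation}

Let $G$ be the event that $\alpha\le\theta$, that \ref{eq:W} holds, and that all proper subintervals of $I$ are good. On $G$ we have $W_\tau\le\gamma f(\tau-1-s)$. It remains to show that $\Pr[G,\ p_I>f(u)]\le\eta$.

\medskip
\emph{Step 3: a second run.} Run the schedule through $I$ once more, from the same record and with the same $H$, but with independent QKD bits. Then
\begin{equation}\label{eq:collision}
 \mathbb E[\mathbf 1_G\,p_I]=\Pr[\,G\text{ holds and the two runs issue the same keys in }I\,].
\end{equation}
Condition on $Z_s=z$, on the bits of the second run and on the list $\rho$ of its calls in $I$. This fixes its keys, which we denote by $\kappa$. We write $\kappa_J$ for those issued in an interval $J$, and $\kappa^*$ for the counterpart of $K^*$. The list $\rho$ has at most $um$ pairs. Under the resulting law $\Pr_\rho$, the bits of the first run in $I$ are uniform, and $H$ is an independent uniform extension of $\beta_s\cup\rho$. The learner and the quantities $p$, $W$, $\alpha$ remain the same functions of the first run and $H$ as before.

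Say that slot $\tau$ has a \emph{hit} if the first run's set $Q_\tau$ contains an input that is on $\rho$ but not on $\beta_\tau$. Define the following events.
\begin{itemize}
\item For $s<\tau\le\tau^*$, the event $B_\tau$: $K_{(s,\tau-1]}=\kappa_{(s,\tau-1]}$, $W_\tau\le\gamma f(\tau-1-s)$, and the first hit is in slot $\tau$.
\item The event $B^*$: $K_{(s,\tau^*-1]}=\kappa_{(s,\tau^*-1]}$, $W_{\tau^*}\le\gamma f(\tau^*-1-s)$, no slot in $(s,\tau^*]$ has a hit, $K^*=\kappa^*$ and $\alpha\le\theta$.
\end{itemize}
If $G$ holds and $K_I=\kappa$, then one of these events occurs. We claim that
\begin{equation}\label{eq:hit}
 \Pr\nolimits_\rho[B_\tau]\le um\,\theta\gamma f(\tau-1-s),\qquad
 \Pr\nolimits_\rho[B^*]\le\theta\gamma f(\tau^*-1-s).
\end{equation}

To prove this, feed the learner the fixed keys $\kappa$. Its list at the end of round $\tau$ is then a function of $H$ alone. The events $\{H\supseteq\beta\}$, as $\beta$ ranges over the possible lists, partition the choices of $H$. Fix such a list with $\Pr_\rho[H\supseteq\beta]>0$, and put $v=(z,\kappa_{(s,\tau-1]},\beta)$. Only lists with $W(v)\le\gamma f(\tau-1-s)$ contribute to $B_\tau$.

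Call an input \emph{special} if it is on $\rho$ but not on $\beta$. The QKD bits and the values of $H$ on all other inputs have the same joint law under $\Pr_\rho[\,\cdot\mid H\supseteq\beta]$ as under $\Pr[\,\cdot\mid Z_s=z,\ H\supseteq\beta]$. The first run thus has the same law under both, up to and including its first submission of a special input. The learner's lists only grow, so a special input submitted before slot $\tau$ would be an earlier hit. On $B_\tau$, the first special input is therefore submitted in slot $\tau$. Consequently
\begin{align*}
 \Pr\nolimits_\rho[B_\tau\mid H\supseteq\beta]
 &\le\Pr\bigl[K_{(s,\tau-1]}=\kappa_{(s,\tau-1]},\ Q_\tau\text{ contains a special input}\bigm| Z_s=z,\ H\supseteq\beta\bigr]\\
 &\le W(v)\,um\,\theta .
\end{align*}
The last step holds because there are at most $um$ special inputs, and none satisfies \ref{eq:heavy} when the round ends. (If $W(v)=0$, the bound is immediate.)

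For $B^*$ take $\tau=\tau^*$. On this event no special input is submitted through the end of slot $\tau^*$. The same comparison bounds its conditional probability by $W(v)\Pr[K^*=\kappa^*\mid V_{\tau^*}=v]$. Only lists for which the second factor is at most $\theta$ contribute. Averaging over $\beta$ proves \ref{eq:hit}.

\medskip
\emph{Step 4: the remaining slots.} The event $B_\tau$ is determined by $H$ and the bits drawn up to slot $\tau$. The same is true of $B^*$ with $\tau=\tau^*$. Given these data, the bits drawn in $(\tau,t]$ are still uniform under $\Pr_\rho$. By the definition of $p_{(\tau,t]}$, the conditional probability that $K_{(\tau,t]}=\kappa_{(\tau,t]}$ and $(\tau,t]$ is good is at most $f(t-\tau)$. We multiply this by \ref{eq:hit}, sum over the events, and average over $z$ and the second run. Equation \ref{eq:collision} gives
\[
 \mathbb E[\mathbf 1_G\,p_I]\le(u^2m+1)\,\theta\gamma\max_{i+j=u-1}f(i)f(j)
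 \le2u^2m\,\theta\gamma\,2^{\lambda-\delta}f(u),
\]
where the last step uses the recursion for $c_\delta$. By Markov's inequality and \ref{eq:slack},
\[
 \Pr[G,\ p_I>f(u)]\le\frac{4Cm^2u^4}{\eta^3\,2^\delta}\le\eta .
\]
Adding the failure probabilities in \ref{eq:alpha} and \ref{eq:W} gives $5\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b) and (c)]
If the window is not good, it contains a minimal interval that is not good. There are at most $w^2$ nonempty intervals, so by Lemma \ref{lem:step} this has probability at most $5\eta w^2=5/6$. The window is therefore good for some outcome, and inequality \ref{eq:count} gives (b).

For (c), take $w=T\ell$ and $\delta=\delta_w$. We may assume $\delta<\ell$. Each $\Lambda(u)$ is zero or at least $\ell$, so $c_\delta(w)\ge(1-\delta/\ell)c(w)$. Equation \ref{eq:r} gives $r^*\ge L/T$, and then \ref{eq:linear} gives $c(w)/w\ge r^*-L/w\ge(1-1/\ell)r^*$. Applying (b) to consecutive windows proves the lower bound. The upper bound is (a).
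\end{proof}

\section{Impact of the Channel Configuration on the Minimum Rate}

For $j=1,\dots,L$, let $g(j)$ be the shortest refresh period among channels with $L_k\ge j$. The area of the union of the rectangles $[0,L_k]\times[0,R_k]$ is
\begin{equation}\label{eq:area}
 A=\sum_{j=1}^{L}\frac1{g(j)} .
\end{equation}

\begin{theorem}\label{thm:area}
For every link, $A\le r^*\le A/\ln2$, and the factor $1/\ln 2$ cannot be lowered. Equality $r^*=A$ holds exactly when $g(j)$ divides $g(j+1)$ for all $j<L$. In that case
\begin{equation}\label{eq:harmonic}
 A-\delta_T\max_kR_k\ \le\ RSKR_{\min}\ \le\ A .
\end{equation}
\end{theorem}

\begin{proof}
A sequence is covering exactly when, for each $j$, every $g(j)$ consecutive entries include one of at least $j$. Since $\sum_tb_t=\sum_{j\ge1}\#\{t:b_t\ge j\}$, its rate is at least $A$. If the periodic optimum has rate $A$, then for each $j$ the slots with $b_t\ge j$ are spaced exactly $g(j)$ apart. These sets of slots are nested, which forces divisibility. Conversely, under divisibility, let $b_t$ be the largest $j$ such that $g(j)$ divides $t-1$, or $0$ if there is none. This sequence is covering and has rate $A$. The same count for the shortened lengths gives $c_\delta(T)\ge\sum_{j>\delta}T/g(j)$. With Theorem \ref{thm:main}(b) for $w=T$, this proves \ref{eq:harmonic}.

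The upper bound uses shifted power-of-two rounding from inventory theory \cite{Roundy,Teo}. Choose $\varphi$ uniformly in $[0,1)$, and round each $g(j)$ down to a number $g'(j)$ of the form $2^{\varphi+i}$, $i\in\mathbb Z$. The ratio $g(j)/g'(j)$ has mean $\int_0^12^x\,dx=1/\ln2$. Fix $\varphi$ with $\sum_j1/g'(j)\le A/\ln2$. Mark for level $j$ the slots $1+\lfloor i\,g'(j)\rfloor$, $i\ge0$. These sets are nested and have density at most $1/g'(j)$. Their gaps are at most $g(j)$, because $g(j)$ is an integer. Taking $b_t$ to be the highest level marked at $t$, or $0$ if there is none, gives a covering sequence of rate at most $A/\ln2$.

For sharpness, take $L_k=T_k=k$ for $k=1,\dots,N$. Then $A\le1+\ln N$, and $\Lambda(u)=u$ for $u\le N$. We show by induction that $c(u)\ge(u+1)\log_2(u+1)-2u$ for $u\le N$. This holds for $u=0$, and convexity of $x\log_2x$ gives
\[
 c(u)\ge u+(u+1)\log_2\frac{u+1}2-2(u-1)=(u+1)\log_2(u+1)-2u+1 .
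\]
Hence $r^*\ge\min_{P}(N/P+\log_2P-2)\ge\log_2N-2$, and $r^*/A\to1/\ln2$.
\end{proof}

In the last example, equation \ref{eq:old}, one key per class and one master key all cost $N$ bits per slot, whereas $r^*=O(\log N)$. The ratio is unchanged when all key lengths are multiplied by a common factor.

Consider now a link whose channels all have key length $L$ and refresh rate $R$. Then $r^*=LR$, which is the familiar single master key. Here a direct argument gives a sharper lower bound. Take one slot per refresh period. An attacker holding $Z_{t-1}$ can rerun slot $t$ for all values of $X_t$, using at most $m2^{b_t}$ calls, and accept if the challenge is one of the resulting keys of the target channel. Its advantage is at least $1-2^{b_t-L}$, so requirement \ref{eq:sec} forces $b_t\ge L-\log_2(Cm+1)$.

Table \ref{tab:uniform} applies these bounds to the configurations of \cite{Source}: 256-bit keys, one refresh per second, and bands of 4.75 THz (C) and 11.61 THz (C+L). The minimum is between 248 and 256 bits/sec in every case, so aggregating channels brings essentially no saving once keys are derived.

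\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Capacity (Gbps) & Occupancy (GHz) & Eq.~\ref{eq:old}, C band & Eq.~\ref{eq:old}, C+L band & $RSKR_{\min}$\\
\hline
100 & 50 & 24\,320 & 59\,392 & 248 to 256\\
400 & 75 & 16\,128 & 39\,424 & 248 to 256\\
800 & 112.5 & 10\,752 & 26\,368 & 248 to 256\\
1600 & 225 & 5\,376 & 13\,056 & 248 to 256\\
\hline
\end{tabular}
\caption{Rates in bits/sec for uniform links, with security constant $C=1$ and $m=255$}
\label{tab:uniform}
\end{table}

On mixed links, $r^*$ also improves on the usual derivation methods, as Table \ref{tab:mixed} shows. For its first row, with $C=1$ and $m=256$, we have $\delta_2=41$. By \ref{eq:harmonic}, every secure schedule then needs at least 151 bits/sec, although either class alone can be served with 128. For long refresh periods, the correction in equation \ref{eq:delta} is comparable to practical key lengths, and our lower bound is tight only asymptotically. We have not optimized its constants.

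\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Classes (bits, seconds) & Channels per class & Eq.~\ref{eq:old} & Key per class & Master key & $r^*$\\
\hline
(128, 1), (256, 2) & 116 & 29\,696 & 256 & 256 & 192\\
(128, 2), (256, 5) & 116 & 13\,363.2 & 115.2 & 128 & 96\\
(128, 1), (192, 2), (256, 4) & 77 & 22\,176 & 288 & 256 & 176\\
\hline
\end{tabular}
\caption{Rates in bits/sec for mixed links}
\label{tab:mixed}
\end{table}

Derived keys are computationally secure, as is the AES encryption they feed. An operator who requires information-theoretically independent keys still needs the rate in equation \ref{eq:old}. Sharing also has a cost that a per-key requirement does not capture: a search that finds $X_t$ reveals every key of that slot. The bounds in Section 4 depend on $b_t$, so adding $2\lceil\log_2N\rceil$ bits to each nonempty draw raises both the classical and the quantum search cost by a factor of at least $N$. For the links of Table \ref{tab:uniform}, 272 bits/sec suffices for this.

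\section{Conclusion}

This article determined the minimum SKR of a quantum-secured optical link with derived keys, up to a logarithmic correction to the key lengths. The minimum is given by equation \ref{eq:r}. It depends on which combinations of key length and refresh rate are present, and not on how many channels use each. When the periods divide one another, it is the area of the union of the channel rectangles. The lower bound covers all non-interactive schedules with predetermined draw sizes and refresh slots in the random oracle model. Its extension to interactive protocols, and to a requirement stated for quantum attackers alone, remains open.

\end{document}
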